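\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\begin{center}\emph{\textbf{#1}}\end{center}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Es}{E_{\mathrm{sph}}}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{\bf Exact Positronium Groundstate\\ in Relativistic Schr\"odinger Theory:\\
Uniqueness and Two-Sided Energy Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The principle of minimal energy of Relativistic Schr\"odinger Theory (RST) has so far been
applied to positronium by means of trial functions and truncated interaction potentials. Here
its non-relativistic, electrostatic form is treated without further approximation. The energy
functional is shown to attain its minimum, and the minimizing configuration is unique up to
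signs and translations along the symmetry axis. Its energy obeys
$-8.63\eV<E_0<-8.15\eV$. The lower bound rests on a complementary variational principle, which
is exact for the spherically symmetric approximation and places the energy of that
approximation between $-7.73\eV$ and $-7.66\eV$. Thus the anisotropy adds more than $0.42\eV$
of binding, and the exact binding energy exceeds the conventional $6.80\eV$ by 19 to 27 per cent.
\end{abstract}

\section{Introduction and Survey of Results}

A minimum principle turns every trial function into an upper bound for the groundstate energy.
It does not say whether a groundstate exists, whether there is only one, or how far below the
trial value its energy lies. For a non-linear theory these questions must be settled before a
variational number can count as a prediction.

For Relativistic Schr\"odinger Theory (RST), a \emph{principle of minimal energy} was set up by
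Mattes and Sorg~\cite{MS07}. In its non-relativistic form, with an exponential trial amplitude
and a spherically averaged potential, it gave the conventional positronium energy
$-e^2/4a_{\rm B}\simeq-6.80\eV$. They asked how close the \emph{exact} non-relativistic RST
energy $E_0$ is to this value. The role of the anisotropy had already been left open in
ref.~\cite{BMS}, and it was later treated in lowest order~\cite{MS10,MS11}. For the spherically
symmetric approximation, whose exact energy we call $\Es$, a better trial amplitude gave
$\Es\le-7.6644\eV$~\cite{MS17}. Recent numerical solutions of the spherically symmetric equations
deviate from the four lowest conventional levels by about 7--13\%~\cite{MS26}. To our knowledge,
the full anisotropic problem has received neither an existence or uniqueness proof nor an
energy value with controlled error.

These are supplied here in three steps. Throughout, ``exact'' refers to the non-relativistic
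electrostatic functional (4.26) of ref.~\cite{MS07}, with two independent amplitudes depending on
$r$ and $\vartheta$ and with the full solutions of the Poisson equations.

\head{1.\ Existence and Uniqueness}

\emph{The functional attains its infimum $E_0$. The minimizing pair of amplitudes is unique up
to their signs and a common translation along the $z$-axis. With suitable signs and origin,
both amplitudes are equal, positive and even in $z$.}

Existence is obtained in \textbf{Sect.~2} by symmetrization, following Lieb's work on the
Choquard equation~\cite{Li}. Lieb's uniqueness proof needs radial symmetry, which the RST
groundstate does not have. In \textbf{Sect.~3} we use instead the representation of the Coulomb
interaction by Gaussians and the FKG inequality~\cite{FKG}. These tools were developed for the
polaron and for random surfaces in refs.~\cite{MV,BMSV,Se}. The idea of deducing uniqueness from
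correlation inequalities and differentiability of the energy goes back to the Ising
model~\cite{LM}. The same argument shows that the radial charge distribution is a positive
superposition of Gaussian ones, which is needed for the lower bound.

\head{2.\ Complementary Principle}

\emph{In units of $e^2/a_{\rm B}$ one has}
\begin{equation}\label{I1}
\Es=\max\Big\{-\int_0^1h(m)^2\,dm\ :\ h'\ge0,\ W\ge0,\ (2m-h+W')^2\le4h'W\Big\}.
\end{equation}
Here $h$ and $W$ are functions of the enclosed charge $m$, with the regularity specified in
\textbf{Sect.~4}. Every admissible pair gives a \emph{lower} bound. An explicit pair, together
with the upper bound of ref.~\cite{MS17}, yields
\begin{equation}\label{I2}
-7.728\eV<\Es<-7.664\eV .
\end{equation}

\head{3.\ Positronium Groundstate Energy}

In \textbf{Sect.~5} the multipole moments of all orders are controlled by the angular kinetic
energy. This leads in \textbf{Sect.~6} to the main result: \emph{the exact groundstate energy obeys}
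\begin{equation}\label{I3}
-0.3171\,\frac{e^2}{a_{\rm B}}<E_0<-0.29955\,\frac{e^2}{a_{\rm B}},
\qquad\text{hence}\qquad -8.63\eV<E_0<-8.15\eV .
\end{equation}
All constants come from the closed expressions displayed below. No equation is solved numerically.

\section{Energy Functional}

We first bring the functional into a form in which standard inequalities apply. The units are
$\hbar=M=e=1$, so that the unit of energy is $e^2/a_{\rm B}\simeq27.2114\eV$.

\head{A.\ Reduction to the Meridian Plane}

In ref.~\cite{MS07} each particle $(a=1,2)$ has one real amplitude $R_a(r,\vartheta)$. Its charge
density, normalization and kinetic energy are
\begin{equation}
k_a=\frac{R_a^2}{4\pi r\sin\vartheta},\qquad \frac12\int R_a^2\,r\,dr\,d\vartheta=1,\qquad
E_{{\rm kin}(a)}=\frac14\int\Big[(\partial_rR_a)^2+\frac{(\partial_\vartheta R_a)^2}{r^2}\Big]r\,dr\,d\vartheta .
\end{equation}
When the potentials solve their Poisson equations, the constraint terms of the functional
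vanish and there remains
\begin{equation}\label{Efull}
E=E_{{\rm kin}(1)}+E_{{\rm kin}(2)}-\iint\frac{k_1(\vec r)\,k_2(\vec r\,')}{|\vec r-\vec r\,'|}\,d^3\vec r\,d^3\vec r\,' .
\end{equation}
We define $E_0$ as the infimum over all normalized amplitudes of finite kinetic energy.

Put $x=(\rho,z)=(r\sin\vartheta,r\cos\vartheta)$ and extend $f_a=R_a/2$ evenly to $\rho<0$. Then
$f_a\in H^1(\RR^2)$ and $\|f_a\|_2=1$. The azimuthal average of the Coulomb kernel is
\begin{equation}
K(x,x')=\frac1\pi\int_0^\pi\frac{d\phi}{\sqrt{Q_\phi}},\qquad
Q_\phi=\rho^2+\rho'^2-2\rho\rho'\cos\phi+(z-z')^2 .
\end{equation}
It is even in $\rho$ and in $\rho'$. For any kernel $U$ we write
$U[n]=\iint U(x,x')n(x)n(x')\,dx\,dx'$, and we put
\begin{equation}
T[f]=\int_{\RR^2}|\nabla f|^2dx,\qquad \E[f]=T[f]-K[f^2].
\end{equation}
Then (\ref{Efull}) reads
\begin{equation}\label{polar}
E=\tfrac12\E[f_1]+\tfrac12\E[f_2]+\tfrac12K[f_1^2-f_2^2].
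\end{equation}
Being a Coulomb energy, $K[n]$ is non-negative, and for $n$ even in $\rho$ it vanishes only if
$n=0$. We shall minimize $\E$ over \emph{all} real normalized $f\in H^1(\RR^2)$ and find that the
minimizers are even in $\rho$ and of one sign. By (\ref{polar}), it then follows that
$E_0=\min\E$ and that the minimizing pairs are $(\pm f,\pm f)$ with $f$ a minimizer of $\E$.

\head{B.\ Existence of the Groundstate}

Let $\bar x=(-\rho,z)$. The $\phi$-average of $1/Q_\phi$ is $(Q_0Q_\pi)^{-1/2}$, so the Schwarz
inequality gives
\begin{equation}\label{Kb}
K(x,x')\le|x-x'|^{-1/2}|x-\bar x'|^{-1/2}\le\tfrac12\big(|x-x'|^{-1}+|x-\bar x'|^{-1}\big).
\end{equation}
By the planar Hardy--Littlewood--Sobolev and Gagliardo--Nirenberg inequalities,
\begin{equation}\label{HLS}
K[n]\le C\|n\|_{4/3}^2\le C\|n\|_1\|n\|_2,\qquad K[f^2]\le C\|f\|_2^3\,T[f]^{1/2}.
\end{equation}
Hence minimizing sequences are bounded in $H^1$. Optimization over dilations shows that
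$\epsilon:=-\inf\E$ equals the supremum of $K[f^2]^2/4T[f]$ over normalized $f$. Thus
$0<\epsilon<\infty$, and
\begin{equation}\label{six}
\E[f]\ge-\epsilon\|f\|_2^6\qquad\text{for all } f\in H^1(\RR^2).
\end{equation}

Symmetric decreasing rearrangement in $z$ does not raise $T$ and, by Riesz's inequality, does not
lower $K[f^2]$~\cite{LL}. Existence therefore follows from this statement:

\begin{itemize}
\item[\textbf{(C)}] \emph{A minimizing sequence $f_j\ge0$ which is symmetric decreasing in $z$ has a
subsequence converging in $L^2$ to a minimizer.}
\end{itemize}

To prove it, let $f_j\rightharpoonup f$ in $H^1$ and let $R$ be a large integer. A unit square
$\square$ in the region $|z|\ge R$ carries at most the charge $1/R$. Summing
$\int_\square f_j^4\le C\|f_j\|^2_{L^2(\square)}\|f_j\|^2_{H^1(\square)}$ gives
$\int_{|z|>R}f_j^4\le C/R$, and so $K[f_j^2\mathbf 1_{|z|>R}]\le CR^{-1/2}$ by (\ref{HLS}).
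If $|\rho|,|\rho'|>R$, one of the two distances in (\ref{Kb}) exceeds $2R$, whence also
$K[f_j^2\mathbf 1_{|\rho|>R}]\le CR^{-1/2}$. On the remaining square, $f_j^2\to f^2$ in $L^{4/3}$ by
Rellich's theorem. Since $K[\cdot]^{1/2}$ is a seminorm, $K[f_j^2]\to K[f^2]$. Thus
$\E[f]\le-\epsilon$, and (\ref{six}) forces $\|f\|_2=1$. This proves (C).

Now let $f$ be any minimizer and $n=f^2$. Stationarity under dilations and under general
variations gives
\begin{equation}\label{EL}
T[f]=\epsilon,\qquad K[n]=2\epsilon,\qquad -\Delta f-2Vf=-3\epsilon f,\qquad
V=\int K(\cdot,x')n(x')\,dx' .
\end{equation}
The potential $V$ is even in $\rho$, and by (\ref{Kb}) it is bounded and vanishes at infinity.
The function $|f|$ is also a minimizer and solves the same equation. It is therefore the
non-degenerate, strictly positive groundstate of $-\Delta-2V$, and it decays
exponentially~\cite{RS}. In particular $f=\pm|f|$, and $f$ is even in $\rho$.

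Moreover, rearrangement in $z$ cannot raise $K[n]$ for a minimizer, and $K$ decreases strictly in
$|z-z'|$. The equality case of Riesz's inequality \cite[Thm.~3.9]{LL} shows that, for almost
all $\rho$ and $\rho'$, the functions $n(\rho,\cdot)$ and $n(\rho',\cdot)$ are symmetric decreasing
about a common point. We move this point to $z=0$ and call the minimizer \emph{centred}.

\section{Uniqueness of the Groundstate}

Each $Q_\phi$ is a non-negative quadratic form in $(x,x')$. The kernel is thus a positive
superposition of centred Gaussians,
\begin{equation}\label{mix}
K=\int\ex^{-tQ_\phi}\,d\omega,\qquad d\omega=\pi^{-3/2}t^{-1/2}dt\,d\phi\quad(t>0,\ 0<\phi<\pi).
\end{equation}
We show that this property, together with the scaling law, excludes a second groundstate.

\head{A.\ Correlation Inequality}

The inequality of this subsection is of the type used in refs.~\cite{BMSV,Se}; we include its
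short proof. Let $P$ be the law of a centred Gaussian process. Let $q$ range over the
non-negative quadratic forms in finitely many of its values, and let $\mathcal C$ be the cone of
functions $\int\ex^{-q}\,d\nu(q)$ with finite positive measures $\nu$. For $F_0\in\mathcal C$ let
$P_{F_0}$ be the probability measure proportional to $\ex^{F_0}P$. Then
\begin{equation}\label{cov}
\operatorname{Cov}_{P_{F_0}}(F_1,F_2)\ge0\qquad\text{for all }F_1,F_2\in\mathcal C .
\end{equation}

Indeed, if $q$ is written as a matrix in standard Gaussian coordinates, then
$Z(q):=\int\ex^{-q}dP=\det(1+2q)^{-1/2}$. With $G=(1+2q+2aq'+2bq'')^{-1}$ and $a,b\ge0$ one has
$\partial_a\partial_b\ln Z(q+aq'+bq'')=2\operatorname{tr}(Gq'Gq'')\ge0$. Therefore
\begin{equation}\label{lsm}
Z(q+q'+q'')\,Z(q)\ge Z(q+q')\,Z(q+q'').
\end{equation}
By bilinearity we may take $F_1=\ex^{-q'}$ and $F_2=\ex^{-q''}$. The function $F_0$ is a bounded
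$L^2(P)$-limit of finite sums $\sum c_i\ex^{-q_i}$, and $\ex^y=\lim(1+y/N)^N$. So it suffices to
replace $\ex^{F_0}$ by a finite product
\[
\prod_i(1+c_i\ex^{-q_i})=\sum_Sc_S\,\ex^{-q_S},\qquad c_S=\prod_{i\in S}c_i>0,\quad q_S=\sum_{i\in S}q_i .
\]
The measure is then a mixture of Gaussian measures indexed by the subsets $S$, with weights
proportional to $c_SZ(q_S)$. Inequality (\ref{lsm}) has three consequences: these weights are
log-supermodular; the conditional means of $F_1$ and $F_2$ increase with $S$; and the conditional
covariance is non-negative. The FKG inequality~\cite{FKG} states that increasing functions are
non-negatively correlated under log-supermodular weights. This gives (\ref{cov}).

\head{B.\ Splitting of the Interaction}

For $\eta>0$, take for $P$ the planar Ornstein--Uhlenbeck process $x_\sigma$ with generator
$\Delta-2\eta\,x\cdot\nabla$, started at the origin. By the Donsker--Varadhan theorem~\cite{DV,DS}, its
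occupation measures $\ell_\Lambda=\Lambda^{-1}\int_0^\Lambda\delta_{x_\sigma}d\sigma$ obey a large
deviation principle in the weak topology. The rate function has compact level sets. It equals
$T[f]+\eta^2\int|x|^2f^2-2\eta$ on measures $f^2dx$ with $0\le f\in H^1$, and it is infinite
otherwise. For a bounded continuous kernel $U$, Varadhan's lemma gives
\begin{equation}\label{DVf}
\lim_{\Lambda\to\infty}\frac1\Lambda\ln\int\ex^{\Lambda U[\ell_\Lambda]}dP-2\eta
=\sup_{\|f\|_2=1}\Big\{U[f^2]-T[f]-\eta^2\!\int|x|^2f^2\Big\}.
\end{equation}
Furthermore, under $P_{\Lambda U[\ell_\Lambda]}$ the measure $\ell_\Lambda$ lies in any given
neighbourhood of the set of maximizers with probability tending to one.

Choose any Borel set of parameters $(t,\phi)$. Write $K=K_1+K_2$, where $K_1$ is the part of
(\ref{mix}) from this set and $K_2$ the part from its complement. For $a,b\ge0$ put
\[
\epsilon(a,b)=\sup_{\|f\|_2=1}\big\{aK_1[f^2]+bK_2[f^2]-T[f]\big\}.
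\]
A superscript $\eta$ on a kernel will denote the restriction to $t\le1/\eta$. Then
$\Lambda K_i^\eta[\ell_\Lambda]\in\mathcal C$. For $U=aK_1^\eta+bK_2^\eta$, the logarithm in
(\ref{DVf}) has a non-negative mixed derivative $\partial_a\partial_b$ by (\ref{cov}). Hence the
right-hand side is supermodular in $(a,b)$. As $\eta\downarrow0$ it increases to $\epsilon(a,b)$,
which is therefore supermodular too. Scaling gives $\epsilon(a,a)=a^2\epsilon$. Thus for $0<\delta<1$
\begin{equation}\label{super}
\epsilon(1+\delta,1-\delta)+\epsilon(1-\delta,1+\delta)\le(1+\delta)^2\epsilon+(1-\delta)^2\epsilon
=2\epsilon+2\epsilon\delta^2 .
\end{equation}

Let $n$ and $\tilde n$ be the densities of two centred minimizers. Use them as trial densities in
the first and second term on the left. Since $K[n]=K[\tilde n]$ by (\ref{EL}), the left-hand side is at
least $2\epsilon+2\delta(K_1[n]-K_1[\tilde n])$. Letting $\delta\to0$ and interchanging the two
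densities, we get $K_1[n]=K_1[\tilde n]$. The Borel set was arbitrary, so by continuity
\begin{equation}\label{same}
\iint\ex^{-tQ_\phi}n(x)n(x')\,dx\,dx'=\iint\ex^{-tQ_\phi}\tilde n(x)\tilde n(x')\,dx\,dx'
\qquad\text{for all }t,\phi .
\end{equation}

Differentiate (\ref{same}) repeatedly at $t=0$ and compare powers of $\cos\phi$. This shows that
both densities have the same numbers
\[
N_{jk}=\iint(\rho\rho')^{2j}\big[\rho^2+\rho'^2+(z-z')^2\big]^kn(x)n(x')\,dx\,dx' .
\]
Let $M_{jk}=\int\rho^{2j}z^{2k}n\,dx>0$; all other moments vanish by symmetry. One has
$N_{j0}=M_{j0}^2$. For $k\ge1$, the difference $N_{jk}-2M_{j0}M_{jk}$ is a polynomial in the
$M_{j'k'}$ with $k'<k$. By induction on $k$, all moments of $n$ and $\tilde n$ agree. Both densities
decay exponentially, so $n=\tilde n$. This completes the proof of the first result of the
Introduction. From now on $f>0$ is the centred groundstate and $n=f^2$.

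\head{C.\ Gaussian Structure of the Charge Density}

Take $U=K^\eta$ in (\ref{DVf}). Every maximizer is symmetric decreasing in $z$, since otherwise
rearrangement would strictly lower $\int z^2f^2$ without worsening the other terms. As
$\eta\to0$, any choice of maximizers is a minimizing sequence for $\E$. By (C) and uniqueness,
their densities converge to $n$. Given a convex open neighbourhood of $n$ in the weak topology,
we can therefore fix $\eta$ so small that it contains all maximizers. It then contains
$\ell_\Lambda$ with probability tending to one. Consequently $n$ is a weak limit of mean values of
$\ell_\Lambda$ under the measures $P_{\Lambda K^\eta[\ell_\Lambda]}$.

Expanding $\exp(\Lambda K^\eta[\ell_\Lambda])$ in its power series shows that these mean values are
mixtures of centred Gaussian measures on $\RR^2$. Under such a mixture, $r=|x|$ is distributed
as $Lr_0$, where $r_0$ has the density $2r\ex^{-r^2}$ and $L\ge0$ is independent of $r_0$. (Write a
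standard Gaussian vector as its length times an independent direction.) This property survives
weak limits, because tightness of $Lr_0$ implies tightness of $L$.

Let $\mu$ be the distribution of $r$ in the groundstate, and write
\begin{equation}\label{pdef}
d\mu=g(r)^2r\,dr=p\,d\xi,\qquad p=r^2g^2,\qquad\xi=\ln r,\qquad\kappa=rp .
\end{equation}
We have shown that there is a probability measure $\nu$ on $(0,\infty)$ with
\begin{equation}\label{ray}
p(r)=\int2(r/L)^2\ex^{-(r/L)^2}d\nu(L).
\end{equation}
With $\bar L=\int L\,d\nu$ it follows that
\begin{equation}\label{XY}
X:=\int r\,d\mu=\tfrac{\sqrt\pi}2\bar L,\qquad Y:=\int r^2d\mu\ge\bar L^2,\qquad
\kappa\le2(3/2\ex)^{3/2}\bar L<0.82\,\bar L .
\end{equation}
For $0\le j\le k$ and $k\ge1$, apply Minkowski's inequality in $L^k(r^jd\xi)$ to (\ref{ray}) and use
the concavity of $L^{j/k}$. The result is
\begin{equation}\label{Mink}
\int p^kr^j\,d\xi\le C_{kj}\bar L^j,\qquad C_{kj}=2^{k-1}\Gamma(k+j/2)\,k^{-k-j/2}.
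\end{equation}

\section{Complementary Principle}

For a radial amplitude $g$ with $\int g^2r\,dr=1$ we keep the notation (\ref{pdef}) and denote the
enclosed charge by $m(r)=\int_0^rd\mu$. With $r_<$ and $r_>$ the smaller and the larger of $r,r'$, put
\begin{equation}\label{rad}
T_r=\int(\partial_rg)^2r\,dr,\qquad D_0=\iint\frac{d\mu\,d\mu'}{r_>}=\int2mp\,\frac{dr}{r^2},\qquad
J=\int p^2\,\frac{dr}{r^2}.
\end{equation}
The spherically symmetric approximation of refs.~\cite{MS07,MS17,MS26} is $\Es=\inf(T_r-D_0)$. The
term $J$ will account for the leading anisotropy.

\head{A.\ Lower Bounds}

Call a pair $h,W\in C^1(0,1)$ \emph{admissible} if $h$ and $W/m$ are bounded and
\begin{equation}\label{adm}
h'\ge0,\qquad W\ge0,\qquad(2m-h+W')^2\le4h'W .
\end{equation}
Primes on $h$ and $W$ mean $d/dm$. \emph{For every admissible pair, every normalized $g$ with
$T_r<\infty$ and every constant $0\le A<2$,}
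\begin{equation}\label{dual}
T_r-D_0-AJ\ \ge\ -\int_0^1h_A^2\,dm,\qquad h_A=\Big(1-\frac A2\Big)h+Am .
\end{equation}

The proof uses the classical device of completing squares and adding a total derivative. The
functionals (\ref{rad}) are continuous on the radial functions in $H^1(\RR^2)$, so we may take $g$
smooth, positive and rapidly decreasing. Expand
$\int(\partial_rg+h_A(m)g)^2r\,dr\ge0$, integrate by parts and use $r\,\partial_rm=p$. This gives
\[
T_r+\int_0^1h_A^2\,dm\ge\int\big(h_Ap+h_A'p^2\big)\frac{dr}{r^2}.
\]
After subtraction of $D_0+AJ$, the integrand on the right is $1-A/2$ times
\begin{equation}
\frac{h'p^2+(h-2m)p}{r^2}=\frac{h'p^2-(2m-h+W')p+W}{r^2}+\frac d{dr}\Big(\frac Wr\Big).
\end{equation}
The quadratic polynomial in $p$ on the right is non-negative by (\ref{adm}), and $W/r$ vanishes at
$r=0$ and $r=\infty$. This proves (\ref{dual}).

\head{B.\ Exactness}

For $A=0$ the best pair gives $\Es$ itself. The argument of Sect.~2B, now with the compact embedding
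of radial $H^1$ functions into $L^{8/3}$, provides a positive, exponentially decaying minimizer
$g$ of $T_r-D_0$, with $T_r=-\Es$. Its potential $V_0$ obeys $\partial_rV_0=-m/r^2$. The eigenvalue
equation says that $h=-\partial_rg/g$ satisfies
\[
\partial_rh=h^2-h/r+2V_0+3\Es .
\]
Here $h=O(r)$ at the origin and $h\to|3\Es|^{1/2}$ at infinity, so $h$ and $\partial_rh$ are bounded.
Thus $\psi=rg^2\partial_rh$ vanishes at both ends, and one further differentiation gives
\[
\partial_r\psi=g^2(h-2m)/r .
\]
On a maximal interval where $\psi<0$, the function $h-2m$ would decrease. Then $\partial_r\psi$
could not pass from negative to positive values, although $\psi$ vanishes at both ends of the
interval. Hence $\psi\ge0$.

Now regard $h$ and $W=r^2\psi=h'p^2$ as functions of $m$. The last equation becomes
$2m-h+W'=2h'p$. The pair is therefore admissible, with equality in the last condition
(\ref{adm}), and $\int h^2dm=T_r=-\Es$. This proves (\ref{I1}).

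\head{C.\ An Explicit Pair}

Put $m=(1-s^2)^2$ with $0\le s\le1$, and choose
\begin{subequations}
\begin{align}
h&=0.77-1.51s^2+1.88s^3-1.14s^4,\\
W&=s^2(1-s)^3\big(2.46+3.78s+4.44s^2+4.016s^3+1.068s^4-0.244s^5\big).
\end{align}
\end{subequations}
Clearly $W\ge0$, and $W/m$ is bounded. With $dm=-4s(1-s^2)\,ds$ one finds the exact identities
\begin{subequations}
\begin{align}
4h'&=\frac{3.02-5.64s+4.56s^2}{1-s^2}>0,\\
2m-h+W'&=s(1-s^2)\big(2.7-4.2s+4.05s^2-0.61s^3\big),\\
4h'W-(2m-h+W')^2&=\frac{s^2(1-s)^3}{1+s}\,\Pi(s),
\end{align}
\end{subequations}
where
\begin{align*}
\Pi={}&0.1392-1.5096s+8.4576s^2-7.68488s^3-12.29786s^4\\
&+12.0482s^5+5.47984s^6-3.4526s^7+0.3721s^8 .
\end{align*}
Divide $\Pi$ by $(s-0.73)^2$. With coefficients rounded to three decimals, the remainder is
$0.030+0.011s$ and the quotient is
\[
0.205-2.291s+9.209s^2+15.108s^3+1.034s^4-2.909s^5+0.372s^6 .
\]
On $[0,1]$ the quotient exceeds $0.2-2.3s+9s^2$, which has no real zero. Hence $\Pi>0$ and the pair
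is admissible.

The integrals needed in (\ref{dual}) follow from
\[
\int_0^1s^j\,dm=\frac8{(j+2)(j+4)},\qquad\int_0^1s^jm\,dm=\frac{192}{(j+2)(j+4)(j+6)(j+8)} .
\]
One obtains $\int h^2dm<0.28397$ and $\int hm\,dm<0.30018$. Therefore
\begin{subequations}
\begin{align}
T_r-D_0&>-0.28397,\label{sphlow}\\
T_r-D_0-0.0654\,J&>-0.30511\label{Alow}
\end{align}
\end{subequations}
for every normalized $g$. The first inequality is the lower bound in (\ref{I2}).

\section{Anisotropy}

The groundstate gains Coulomb energy by moving charge towards the axis, at the cost of angular
kinetic energy. We first compare the two effects on a single shell. The net gain depends on the
radius of the shell, so we then bound the size of the groundstate.

\head{A.\ Multipole Decomposition}

Write $f=g(r)u(r,\vartheta)/\sqrt{2\pi}$ with $\av{u^2}=1$. The brackets denote the average over
$\vartheta$ with \emph{uniform} weight; by symmetry it may be taken over $(0,\pi/2)$. Put
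\begin{equation}
\tau(r)=\av{(\partial_\vartheta u)^2},\qquad a_l(r)=\av{u^2P_l(\cos\vartheta)} .
\end{equation}
The Schwarz inequality gives, on almost every shell,
\begin{equation}\label{kin}
2\pi\av{|\nabla f|^2}\ge(\partial_rg)^2+g^2\tau/r^2 .
\end{equation}
The odd $a_l$ vanish, and all sums below run over $l=2,4,6,\dots$. The Legendre expansion of the
Coulomb kernel yields
\begin{equation}\label{mult}
K[n]=D_0+\sum_lD_l,\qquad D_l=\iint\frac{r_<^l}{r_>^{l+1}}\,a_l(r)a_l(r')\,d\mu\,d\mu' .
\end{equation}
The radial kernel equals $(rr')^{-1/2}\ex^{-(l+1/2)|\xi-\xi'|}$. Young's inequality in $\xi$
therefore gives
\begin{equation}\label{Dl}
D_l\le\frac4{2l+1}\int a_l^2\,\frac\kappa{r^2}\,d\mu .
\end{equation}
This estimate and its weighted version below also hold with $|a_l|$ in place of $a_l$. Their
sums over $l$ will be seen to be finite, which justifies termwise integration.

For $u\equiv1$ the moments are
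\begin{equation}\label{abar}
\bar a_l=4^{-l}\binom l{l/2}^2=\frac14,\ \frac9{64},\ \frac{25}{256},\ \dots
\end{equation}
They do not vanish, because the charge density contains the factor $1/\sin\vartheta$. From
$\bar a_{l+2}/\bar a_l=(l+1)^2/(l+2)^2$ and Wallis's formula, $(l+\frac12)\bar a_l$ increases to
$2/\pi$. We keep three terms and bound the rest by an integral, using convexity:
\begin{equation}\label{A0}
\sum_l\frac{4\bar a_l^2}{2l+1}\le\frac1{20}+\frac9{1024}+\frac{625}{212992}
+\frac4{\pi^2}\int_7^\infty\frac{dl}{(l+\frac12)^3}<A:=0.0654 .
\end{equation}
We also need the slightly larger weights
\[
w_l=\frac{2l+1}{l(l+1)}\ge\frac4{2l+1}.
\]
For $l\ge4$ the ratio of the two weights is at most $81/80$. Hence
\begin{equation}\label{B0}
\sum_lw_l\bar a_l^2<\frac5{96}+\frac{81}{80}\cdot0.0154<0.068 .
\end{equation}

\head{B.\ Angular Inequalities}

\emph{On every shell with $\tau<\infty$ one has, with $b=0.281$,}
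\begin{subequations}
\begin{align}
\sum_l\frac{4a_l^2}{2l+1}&\le\big(\sqrt A+\sqrt{b\tau}\,\big)^2,\label{ang1}\\
\sum_lw_la_l^2&\le0.068+0.78\sqrt\tau .\label{ang2}
\end{align}
\end{subequations}

For the proof let a dot denote $\partial_\vartheta$. Write $u^2=1+2\sum_{k\ge1}c_k\cos2k\vartheta$,
where $|c_k|\le1$. The function $H=\int_0^\vartheta(u^2-1)\,d\vartheta'$ vanishes at $0$ and $\pi/2$.
Put
\[
v=\av{\dot H^2}=2\sum_kc_k^2,\qquad\chi=\av{H^2}=\frac12\sum_k\frac{c_k^2}{k^2}.
\]
We may assume $v>0$. These series show that
\begin{equation}\label{chi}
\chi\le\min\Big\{\frac v4,\ \frac{v+6}{16},\ \frac{\pi^2}{12}\Big\}.
\end{equation}
Since $\av{H^2\dot H}=0$, we have $\av{H^2u^2}=\chi$. Integration by parts gives $v=-2\av{Hu\dot u}$,
and the Schwarz inequality then gives
\begin{equation}\label{tau}
\tau\ge\frac{v^2}{4\chi}\ge2v-4\chi .
\end{equation}

Next put $\zeta=\cos\vartheta$. Then $a_l-\bar a_l=\pi^{-1}\int_{-1}^1HP_l'(\zeta)\,d\zeta$. The
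functions $\sqrt{1-\zeta^2}\,P_l'$ are orthogonal, with squared norms $2/w_l$. By Bessel's inequality,
\begin{equation}\label{Bes}
\Sigma:=\sum_lw_l(a_l-\bar a_l)^2\le\frac2\pi\Big\langle\frac{H^2}{\sin\vartheta}\Big\rangle .
\end{equation}
For any smooth $y>0$ on $(0,\pi/2)$, Jacobi's identity gives $v\ge\av{-H^2\ddot y/y}$. We take
$y=\sigma(1+\sigma)^{-\gamma}\cos\vartheta$ with $\sigma=\sin\vartheta$, for which
\[
-\frac{\ddot y}y=\frac{2\gamma}\sigma+4-2\gamma-\frac{\gamma(\gamma+1)+\gamma(2-\gamma)\sigma}{1+\sigma}.
\]

For $\gamma=4/7$ this yields
\[
-2\frac{\ddot y}y-4=\frac1\sigma\Big[\frac{16}7-\frac4{49}\,\frac{\sigma(1-\sigma)}{1+\sigma}\Big]
\ge\frac{2.27}\sigma,
\]
because $\sigma(1-\sigma)/(1+\sigma)\le3-2\sqrt2$. By (\ref{tau}) and (\ref{Bes}),
$\Sigma\le2\tau/(2.27\pi)\le b\tau$. The triangle inequality and (\ref{A0}) now give (\ref{ang1}).

For $\gamma=1$ one has $-\ddot y/y\ge2/\sigma$, so $\Sigma\le v/\pi$. The triangle inequality,
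(\ref{B0}) and the first inequality (\ref{tau}) give
\[
\frac{\sum_lw_la_l^2-0.068}{\sqrt\tau}\le2\sqrt\chi\,\Big(\frac{0.2943}{\sqrt v}+\frac1\pi\Big).
\]
We insert the three bounds (\ref{chi}) in turn. For $v\le2$, the first makes the right-hand side
smaller than $0.745$. For $2\le v\le7$, the second gives a convex function of $\ln v$ whose end
values are below $0.745$ and $0.775$. For $v\ge7$, the third gives less than $0.78$. This proves
(\ref{ang2}).

\head{C.\ Size of the Groundstate}

Multiply the eigenvalue equation (\ref{EL}) by $r^2f$ and integrate. The exponential decay permits
integration by parts, and one obtains
\begin{equation}\label{mom}
3\epsilon Y+\int r^2|\nabla f|^2dx-2=\iint(r^2+r'^2)K(x,x')\,n(x)n(x')\,dx\,dx' .
\end{equation}

On the left put $\varphi=rg$. Then $\int(\partial_rg)^2r^3dr=1+\int(\partial_\xi\varphi)^2d\xi$ and
$X=-2\int(r-X)\varphi\,\partial_\xi\varphi\,d\xi$. The Schwarz inequality and (\ref{kin}) give
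\begin{equation}\label{left}
\int r^2|\nabla f|^2dx\ge1+\frac{X^2}{4(Y-X^2)}+\int\tau\,d\mu .
\end{equation}

On the right of (\ref{mom}) the monopole contributes at most $2X$, since $(r^2+r'^2)/r_>\le r+r'$.
The radial kernel of the $l$-th multipole is
\[
\sqrt{rr'}\,\big(\ex^{-(l-1/2)|\xi-\xi'|}+\ex^{-(l+3/2)|\xi-\xi'|}\big).
\]
The integral of the bracket over $\xi$ is $2(2l+1)/(l^2+l-\frac34)\le\frac{16}7w_l$. By Young's
inequality and (\ref{ang2}), the higher multipoles together contribute at most
\begin{align}
\frac{16}7\int\kappa\,\big(0.068+0.78\sqrt\tau\big)\,d\mu
&\le\int\tau\,d\mu+\frac{16}7\,0.068\int\kappa\,d\mu+\Big(\frac87\,0.78\Big)^2\!\int\kappa^2d\mu\notag\\
&\le\int\tau\,d\mu+0.083\,X+0.2355\,Y .\label{right}
\end{align}
The last step uses (\ref{XY}) and (\ref{Mink}), which give $\int\kappa\,d\mu\le\frac{3\sqrt2}8X$ and
$\int\kappa^2d\mu\le\frac8{27}Y$.

The angular kinetic terms in (\ref{left}) and (\ref{right}) cancel. The trial function of
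Sect.~6A, which does not depend on the present estimate, gives $\epsilon>0.29955$. Hence
$3\epsilon-0.2355>0.663$, and
\[
1+2.083\,X\ \ge\ 0.663\,Y+\frac{X^2}{4(Y-X^2)}\ \ge\ 0.663\,X^2+\sqrt{0.663}\,X .
\]
It follows that $X<2.515$. By (\ref{XY}),
\begin{equation}\label{size}
\bar L<2.84,\qquad b\bar L<0.8,\qquad b\kappa(r)<0.656\quad\text{for all }r .
\end{equation}

\section{Positronium Groundstate Energy}

It remains to assemble the two bounds (\ref{I3}).

\head{A.\ Upper Bound}

We use the amplitude of ref.~\cite{MS17}, $g=(\ln2)^{-1/2}\operatorname{sech}r$ with $u\equiv1$, but
evaluate it in the full functional. The required integrals are
\begin{equation}
\begin{aligned}
T_r&=\frac{2\ln2+1}{6\ln2},&\qquad D_0&=\frac{2\ln2-1}{(\ln2)^2},\\
J&=\frac{\pi^2-6}{18(\ln2)^2},&
J_1:=\int r^4(\partial_rg^2)^2dr&=\frac{7\pi^4-360}{450(\ln2)^2}.
\end{aligned}
\end{equation}
The last two follow from
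$(\operatorname{sech}^k)''=k^2\operatorname{sech}^k-k(k+1)\operatorname{sech}^{k+2}$, together with
$\int_0^\infty r^2\operatorname{sech}^2r\,dr=\pi^2/12$ and
$\int_0^\infty r^4\operatorname{sech}^2r\,dr=7\pi^4/240$. The monopole alone gives
$D_0^2/4T_r>0.28166$. This is the result of ref.~\cite{MS17} and the upper bound in (\ref{I2}).

For the higher multipoles put $\Phi=r^{3/2}g^2\in L^2(d\xi)$. Then $\|\Phi\|^2=J$ and
$\|\partial_\xi\Phi\|^2=J_1-\frac94J$. Equation (\ref{mult}) reads
\[
D_l=\bar a_l^2\,(2l+1)\,\Big(\Phi,\big[-\partial_\xi^2+(l+\tfrac12)^2\big]^{-1}\Phi\Big).
\]
Since $J_1/J=3.327\ldots<10/3$, Jensen's inequality gives
\begin{equation}
D_l\ge J\,\frac{\bar a_l^2\,(2l+1)}{l(l+1)+4/3}.
\end{equation}
For $l=2,4,\dots,12$ the coefficients of $J$ exceed
\[
0.042613,\quad0.008342,\quad0.002861,\quad0.001295,\quad0.000691,\quad0.000411 .
\]
Their sum exceeds $0.05621$, and the remaining $D_l$ are positive. With $J/D_0>0.55651$ we get
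$K[n]>1.03128\,D_0$ for this trial density. Optimizing over dilations,
\begin{equation}
E_0\le-\frac{K[n]^2}{4T_r}<-0.28166\cdot(1.03128)^2<-0.29955 .
\end{equation}

\head{B.\ Lower Bound}

For the exact groundstate, (\ref{kin})--(\ref{Dl}) and (\ref{ang1}) give
\[
E_0\ge T_r-D_0-\int\Big[\kappa\big(\sqrt A+\sqrt{b\tau}\big)^2-\tau\Big]\frac{d\mu}{r^2}.
\]
Since $b\kappa<1$ by (\ref{size}), the maximum of the bracket over $\tau\ge0$ is
\[
\frac{A\kappa}{1-b\kappa}=A\kappa+\frac{Ab\kappa^2}{1-b\kappa}.
\]
With $\int\kappa r^{-2}d\mu=J$ and $\kappa=rp$, this yields
\begin{equation}\label{low}
E_0\ge\big(T_r-D_0-AJ\big)-Ab\int\frac{p^3\,d\xi}{1-b\kappa}.
\end{equation}
The first term exceeds $-0.30511$ by (\ref{Alow}). In the second term (\ref{size}) gives
\[
\frac1{1-b\kappa}\le1+b\kappa+(b\kappa)^2+\frac{(b\kappa)^3}{0.344}.
\]
The constants required in (\ref{Mink}) are $C_{30}<0.2963$, $C_{41}<0.1818$, $C_{52}<0.1229$ and
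$C_{63}<0.0874$. With $b\bar L<0.8$,
\[
\int\frac{p^3\,d\xi}{1-b\kappa}<0.2963+0.8\cdot0.1818+0.64\cdot0.1229+\frac{0.512\cdot0.0874}{0.344}<0.6505 .
\]
Therefore
\begin{equation}
E_0>-0.30511-0.0654\cdot0.281\cdot0.6505>-0.3171,
\end{equation}
and (\ref{I3}) is proved.

\head{C.\ Comparison with the Conventional Theory}

The binding energies now stand as follows.

\begin{center}
\begin{tabular}{lc}
\hline
 & binding energy [eV]\\
\hline
conventional quantum mechanics & $6.80$\\
RST, spherical approximation, exponential amplitude~\cite{MS07} & $6.80$\\
RST, spherical approximation, sech amplitude~\cite{MS17} & $7.664$\\
RST, spherical approximation, exact & between $7.664$ and $7.728$\\
RST, full anisotropic problem, exact & between $8.15$ and $8.63$\\
\hline
\end{tabular}
\end{center}

Two conclusions follow.
\begin{itemize}
\item[\textbf{(i)}] No trial function or numerical scheme can lower the spherically symmetric value
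of ref.~\cite{MS17} by more than $0.07\eV$. The error of the spherically symmetric approximation
itself is much larger: $0.42\eV<\Es-E_0<0.97\eV$.
\item[\textbf{(ii)}] The exact non-relativistic RST groundstate is well defined, and it is bound
between $19\%$ and $27\%$ more strongly than the conventional one. This answers the question of
ref.~\cite{MS07}. The discrepancy is a property of the functional (\ref{Efull}) and cannot be removed
by a better treatment of the anisotropy.
\end{itemize}

These statements concern the groundstate of the non-relativistic electrostatic functional. Excited
states, magnetic interactions and the relativistic eigenvalue problem are not covered.

\begin{thebibliography}{99}
\bibitem{MS07} M.~Mattes and M.~Sorg, \emph{Principle of Minimal Energy in Relativistic
Schr\"odinger Theory}, arXiv:0708.1489.
\bibitem{BMS} T.~Beck, M.~Mattes and M.~Sorg, \emph{Positronium Groundstate in Relativistic
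Schr\"odinger Theory}, arXiv:0704.3810.
\bibitem{MS10} M.~Mattes and M.~Sorg, \emph{Spherically Symmetric Approximation (and beyond) in
Relativistic Schr\"odinger Theory}, arXiv:1011.0942.
\bibitem{MS11} M.~Mattes and M.~Sorg, \emph{Quadrupole Approximation for Para-Positronium in
Relativistic Schr\"odinger Theory}, arXiv:1109.2331.
\bibitem{MS17} M.~Mattes and M.~Sorg, \emph{On the Non-Relativistic Groundstate Energy of
Positronium in Relativistic Schr\"odinger Theory}, arXiv:1701.02659.
\bibitem{MS26} M.~Mattes and M.~Sorg, \emph{Positronium in Relativistic Schr\"odinger Theory:
Variational and Numerical Analysis}, arXiv:2612.22611.
\bibitem{Li} E.~H.~Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's
nonlinear equation}, Stud.\ Appl.\ Math.\ \textbf{57}, 93 (1977).
\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, \emph{Correlation inequalities on some
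partially ordered sets}, Commun.\ Math.\ Phys.\ \textbf{22}, 89 (1971).
\bibitem{MV} C.~Mukherjee and S.~R.~S.~Varadhan, \emph{Identification of the Polaron measure I},
arXiv:1802.05696.
\bibitem{BMSV} R.~Bazaes, C.~Mukherjee, M.~Sellke and S.~R.~S.~Varadhan, \emph{Effective Mass of the
Fr\"ohlich Polaron and the Landau--Pekar--Spohn Conjecture}, arXiv:2307.13058.
\bibitem{Se} M.~Sellke, \emph{Localization of Random Surfaces with Monotone Potentials and an
FKG-Gaussian Correlation Inequality}, preprint (2024).
\bibitem{LM} J.~L.~Lebowitz and A.~Martin-L\"of, \emph{On the uniqueness of the equilibrium state for
Ising spin systems}, Commun.\ Math.\ Phys.\ \textbf{25}, 276 (1972).
\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society (2001).
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics}, vol.~IV,
Sects.~XIII.11--12, Academic Press (1978).
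\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan, \emph{Asymptotic evaluation of certain Markov
process expectations for large time III}, Commun.\ Pure Appl.\ Math.\ \textbf{29}, 389 (1976).
\bibitem{DS} J.-D.~Deuschel and D.~W.~Stroock, \emph{Large Deviations}, Academic Press (1989).
\end{thebibliography}
\end{document}
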